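\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Partial regularity for the fractional Gel'fand equation]{A short proof of partial regularity for stable solutions to the fractional Gel'fand-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyder and Yang showed that the singular set of a stable weak solution to
\[
\fl u=e^u\quad\text{in}\quad\Omega\subset\R^n
\]
has Hausdorff dimension at most $n-10s$. We give a short, self-contained proof, in which small energy regularity is replaced by a first order differential inequality for a truncated Riesz potential.
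\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq1$, $s\in(0,1)$ and an open set $\Omega\subset\R^n$. This note concerns the fractional Gel'fand-Liouville equation
\begin{equation}\label{eq}
\fl u=e^u\quad\text{in}\quad\Omega .
\end{equation}
The operator and its bilinear form are
\begin{align*}
\fl\phi(x)&=c_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{\phi(x)-\phi(y)}{|x-y|^{n+2s}}\,dy,\\
Q(\phi,\psi)&=\frac{c_{n,s}}2\int_{\R^n}\int_{\R^n}\frac{(\phi(x)-\phi(y))(\psi(x)-\psi(y))}{|x-y|^{n+2s}}\,dxdy .
\end{align*}
We choose $c_{n,s}$ so that the symbol is $|\xi|^{2s}$; another choice would only change $u$ by an additive constant. A \emph{weak solution} of \eqref{eq} is a function $u$ such that
\[
\|u\|_{L_s}:=\int_{\R^n}\frac{|u(x)|}{1+|x|^{n+2s}}\,dx<\infty,\qquad e^u\in L^1_{\mathrm{loc}}(\Omega),
\]
and
\begin{equation}\label{weak}
\int_{\R^n}u\,\fl\phi\,dx=\int_\Omega e^u\phi\,dx\quad\text{for all }\phi\in C_c^\infty(\Omega).
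\end{equation}
It is called \emph{stable} if
\begin{equation}\label{stable}
\int_\Omega e^u\phi^2\,dx\leq Q(\phi,\phi)\quad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}

In the whole space and for $s=1$, Farina \cite{F} ruled out stable solutions in dimensions $2\leq n\leq9$. For $s\in(0,1)$, Hyder and Yang \cite{HY1} ruled out solutions of finite Morse index whenever the singular solution $-2s\log|x|+\mathrm{const}$ is unstable. They also proved that $e^u\in L^p_{\mathrm{loc}}$ for every $p<5$ when $u$ is stable.

In bounded domains, the extremal solution is bounded if $n<10s$. This is due to Crandall and Rabinowitz \cite{CR} for $s=1$, and to Ros-Oton and Serra \cite{RS} for $s\in(0,1)$. In high dimensions stable solutions may be unbounded, and the question becomes how large the set of singularities can be. For $s=1$, Wang \cite{W} bounded its dimension by $n-10$, and Figalli and Franceschini \cite{FF} have recently treated general convex nonlinearities.

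\begin{defn}
The \emph{singular set} $\Sing$ of $u$ consists of those $x_0\in\Omega$ which have no neighborhood on which $u$ is essentially bounded.
\end{defn}

We give a new proof of the following theorem of Hyder and Yang \cite[Theorem 1.1]{HY2}.

\begin{theorem}\label{main}
If $u$ is a stable weak solution of \eqref{eq}, then $\Sing$ has Hausdorff dimension at most $n-10s$. When $n<10s$, the set $\Sing$ is empty.
\end{theorem}

In \cite{HY2} it is also assumed that $u\in\dot H^s(\Omega)$, which we do not need. Our proof moreover bounds the upper box dimension of compact subsets of $\Sing$ by the same number.

We know of two earlier proofs, both based on the Caffarelli-Silvestre extension \cite{CS}. The one in \cite{HY2} starts from the higher integrability of \cite{HY1}, which is obtained by truncation and a bootstrap. It then proves the decay of a two-term energy under a smallness assumption, iterates, and concludes with Morrey's estimate and a density argument. Peng and Zou \cite{PZ} recover the bound for general nonlinearities, in a class of finite energy solutions, through an approximation theorem, a compactness theorem and a decay estimate for the mean oscillation. By dimension reduction they also reach the sharp bound in their class, which we do not attempt here.

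The proof below uses no extension, smallness assumption, iteration or compactness. It has two steps. First, we test stability with an exponential of the Riesz potential of $e^u\chi_B$, where $B$ is a ball. Away from $B$ this potential is below a universal constant, so subtracting that constant localizes the test function and no cut-off errors appear (Lemma \ref{lem-exp}). Second, the resulting estimate shows that the potential $v_r(x)$ of $e^u$, with kernel truncated at distance $r$, satisfies
\[
\frac{d}{dr}\,e^{-v_r(x)/2}\leq Cr^{s-1}.
\]
One integration gives a Harnack type inequality (Proposition \ref{prop}), and with it the pointwise bound $e^{u(y)}\geq c|y-x_0|^{-2s}$ near every singular point $x_0$. The theorem then follows by counting disjoint balls.

Several ingredients are borrowed. The test function $e^{\alpha u}-1$, $\alpha<2$, goes back to \cite{CR}, and its nonlocal use, through an inequality of Stroock-Varopoulos type, to \cite{RS}. Exponential integrability of potentials under a form bound such as \eqref{stable} is familiar from the theory of Schr\"odinger operators, see for instance \cite{FV}. Splitting off a Riesz potential, and controlling its far part by the growth bound \eqref{growth}, is done in \cite{HY1}. The closest precedents for Proposition \ref{prop} are the pointwise regularity criteria of \cite{FF} and \cite[Theorem 1.3]{PZ}, which control the solution at one point by information at a single scale. To our knowledge, the differential inequality is new.

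Section 2 contains the decomposition of $u$ and the exponential estimate. The differential inequality and Theorem \ref{main} are proved in Section 3.

\bigskip
\begin{center}
Notations:
\end{center}
\begin{enumerate}
\item[$B_r(x)$] \quad an open ball in $\R^n$; the center is omitted when it is $0$.
\item[$\chi_A$] \quad the indicator function of $A$.
\item[$t_+$] \quad $\max\{t,0\}$.
\item[$C,c$] \quad positive constants depending only on $n$, $s$ and $\|u\|_{L_s}$; a subscript marks any further dependence.
\end{enumerate}

\section{Preliminary results}

From here until the end of Proposition \ref{prop}, $u$ is a stable weak solution and
\begin{equation}\label{standing}
n>2s,\qquad B_8\subset\Omega .
\end{equation}
The only result we quote is the classical fact that, for a suitable $a=a(n,s)>0$, the Riesz kernel $\Gamma(x)=a|x|^{2s-n}$ satisfies $\fl\Gamma=\delta_0$, see \cite[Chapter I]{L}. We put
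\[
d\mu=e^u\chi_{B_2}\,dx,\qquad v=\Gamma*\mu .
\]
The function $v$ is defined at every point, with values in $(0,\infty]$.

Taking in \eqref{stable} a rescaled bump function, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$, we get
\begin{equation}\label{growth}
\mu(B_r(x))\leq C(n,s)\,r^{n-2s}\quad\text{for }x\in B_2
\end{equation}
and $0<r\leq3$. In particular $\mu(\R^n)=\mu(B_2)\leq C(n,s)$, so \eqref{growth} holds for all $r>0$.

The first lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem-dec}
We have $|u-v|\leq C$ almost everywhere in $B_1$.
\end{lemma}

\begin{proof}
Fix a radial $\eta\in C_c^\infty(B_1)$ equal to $1$ near the origin, and let $K=\fl((1-\eta)\Gamma)$. Since $(1-\eta)\Gamma$ is bounded in $C^2(\R^n)$, the function $K$ is bounded. For $|x|\geq2$ we have $K(x)=-\fl(\eta\Gamma)(x)=O(|x|^{-n-2s})$. Hence $|K*u|\leq C$ in $B_1$.

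Given $\psi\in C_c^\infty(B_1)$, the function $\phi=(\eta\Gamma)*\psi$ lies in $C_c^\infty(B_2)$ and $\fl\phi=\psi-K*\psi$. Inserting it in \eqref{weak} gives $u-K*u=(\eta\Gamma)*\mu$ a.e.\ in $B_1$. Thus $u-v=K*u-((1-\eta)\Gamma)*\mu$ there, and both terms are bounded by $C$.
\end{proof}

The next lemma is the only other place where stability is used.

\begin{lemma}\label{lem-exp}
Let $B=B_r(x)\subset B_2$ and $w=\Gamma*(e^u\chi_B)$. Then for every $\alpha\in(0,2)$
\[
\int_Be^{2\alpha w}\,d\mu\leq C_\alpha r^{n-2s}.
\]
\end{lemma}

\begin{proof}
Let $\rho_\ve\geq0$ be a standard mollifier with $\ve<r$, and set
\[
g=\rho_\ve*(e^u\chi_B),\qquad W=\Gamma*g=\rho_\ve*w .
\]
Then $g\in C_c^\infty(B_{2r}(x))$, $\int g=\mu(B)$, $W$ is bounded in $C^2(\R^n)$ and $\fl W=g$. By mollification, \eqref{stable} extends to Lipschitz functions with compact support in $\Omega$. As $B_{4r}(x)\subset B_8$, we may average it over the translates $\phi(\cdot+z)$ with weight $\rho_\ve(z)$. This gives
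\begin{equation}\label{stable-g}
\int g\phi^2\leq Q(\phi,\phi)\quad\text{for every Lipschitz $\phi$ vanishing outside }B_{3r}(x).
\end{equation}

By \eqref{growth}, there is $k=k(n,s)$ such that $W\leq ar^{2s-n}\mu(B)\leq k$ outside $B_{3r}(x)$. Define
\[
F(t)=e^{\alpha(t-k)_+}-1,\qquad G(t)=\frac\alpha2\big(e^{2\alpha(t-k)_+}-1\big).
\]
Then $F(W)$ and $G(W)$ are Lipschitz and vanish outside $B_{3r}(x)$. Since $G'=(F')^2$, the Cauchy-Schwarz inequality yields
\[
(F(t)-F(t'))^2\leq(t-t')(G(t)-G(t'))\quad\text{for all }t,t'\in\R .
\]
Combining this with \eqref{stable-g} and $\fl W=g$, we obtain
\[
\int gF(W)^2\leq Q(F(W),F(W))\leq Q(W,G(W))=\int g\,G(W).
\]
In terms of the bounded function $E=e^{\alpha(W-k)_+}$, this says $\int g(E-1)^2\leq\frac\alpha2\int g(E^2-1)$. Therefore
\[
\Big(1-\frac\alpha2\Big)\int gE^2\leq2\int gE\leq2\Big(\int gE^2\Big)^{1/2}\mu(B)^{1/2},
\]
and so
\[
\int g\,e^{2\alpha W}\leq e^{2\alpha k}\int gE^2\leq\frac{16e^{2\alpha k}}{(2-\alpha)^2}\,\mu(B)\leq C_\alpha r^{n-2s}.
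\]
As $\ve\to0$ we have $g\to e^u\chi_B$ and $W\to w$ a.e., and Fatou's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the Harnack type inequality, in which $e^{-\infty}$ stands for $0$.

\begin{proposition}\label{prop}
Let $x\in B_{1/2}$ and $0<r\leq\frac12$. Then
\[
e^{-v(y)/2}\leq C\big(e^{-v(x)/2}+r^s\big)\quad\text{for every }y\in B_r(x).
\]
\end{proposition}

\begin{proof}
Let $\Gamma_r(z)=a\max\{|z|,r\}^{2s-n}$ and $v_r=\Gamma_r*\mu$. By Fubini's theorem,
\begin{equation}\label{layer}
v_r(x)=a(n-2s)\int_r^\infty\frac{\mu(B_t(x))}{t^{n-2s+1}}\,dt .
\end{equation}
Thus $v_r(x)$ is a $C^1$ function of $r>0$, and it increases to $v(x)$ as $r\downarrow0$. Since $|\nabla\Gamma_r(z)|\leq C|z|^{2s-n-1}\chi_{\{|z|>r\}}$, the bound \eqref{growth} gives, for a.e.\ $y\in B_1$,
\[
|\nabla v_r(y)|\leq C\sum_{j\geq0}(2^jr)^{2s-n-1}\mu(B_{2^{j+1}r}(y))\leq\frac Cr .
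\]
Hence the Lipschitz function $v_r$ satisfies $|v_r(y)-v_r(x)|\leq C$ for $y\in B_r(x)$. Set $w=\Gamma*(e^u\chi_{B_{2r}(x)})$. From $\Gamma_r\leq\Gamma\leq\Gamma_r+\Gamma\chi_{B_r}$ we get $v_r\leq v\leq v_r+w$ in $B_r(x)$, and consequently
\begin{equation}\label{sandwich}
v_r(x)-C\leq v(y)\leq v_r(x)+w(y)+C\quad\text{for every }y\in B_r(x).
\end{equation}

By Lemma \ref{lem-dec} and the upper bound in \eqref{sandwich}, $e^u\leq Ce^{v_r(x)}e^w$ a.e.\ in $B_r(x)$. The Cauchy-Schwarz inequality and Lemma \ref{lem-exp}, with $B=B_{2r}(x)$ and $\alpha=\frac12$, now give
\[
\mu(B_r(x))^2\leq Cr^n\int_{B_r(x)}e^u\,d\mu\leq Cr^ne^{v_r(x)}\int_{B_{2r}(x)}e^w\,d\mu\leq Cr^{2n-2s}e^{v_r(x)} .
\]
In view of \eqref{layer}, this means that for all $0<r\leq\frac12$
\[
\frac{d}{dr}\,e^{-v_r(x)/2}=\frac{a(n-2s)}2\,\frac{\mu(B_r(x))}{r^{n-2s+1}}\,e^{-v_r(x)/2}\leq Cr^{s-1}.
\]
Integrating from $0$ to $r$, we find $e^{-v_r(x)/2}\leq e^{-v(x)/2}+Cr^s$. The lower bound in \eqref{sandwich} completes the proof.
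\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $n>2s$. The change of variables $u\mapsto u(x_0+\lambda\,\cdot)+2s\log\lambda$ preserves stable weak solutions, and $\Omega$ is a countable union of balls $B_{\lambda/2}(x_0)$ with $B_{8\lambda}(x_0)\subset\Omega$. It is therefore enough to estimate $\Sing\cap B_{1/2}$ under the assumption \eqref{standing}.

Let $z\in\Sing\cap B_{1/2}$. Since $v\geq0$, Lemma \ref{lem-dec} provides points $x_j\to z$ with $v(x_j)\to\infty$. Applying Proposition \ref{prop} at $x_j$ and letting $j\to\infty$, we obtain
\begin{equation}\label{lower}
e^{v}\geq c\,r^{-2s}\quad\text{in }B_r(z),\qquad 0<r\leq\tfrac12 .
\end{equation}
Fix $p=1+2\alpha\in(1,5)$ and $0<r\leq\frac12$. Let $z_1,\dots,z_N$ be a maximal family of points of $\Sing\cap B_{1/2}$ with mutual distances at least $2r$. The balls $B_r(z_i)$ are disjoint and contained in $B_1$. By \eqref{lower}, Lemma \ref{lem-dec}, and Lemma \ref{lem-exp} with $B=B_2$,
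\[
c_pN r^{n-2ps}\leq\int_{B_1}e^{pv}\,dx\leq C\int_{B_1}e^{2\alpha v}\,d\mu\leq C_p .
\]
By maximality, $\Sing\cap B_{1/2}$ is thus covered by $N\leq C_pr^{2ps-n}$ balls of radius $2r$. If $n<10s$, choose $p$ with $n<2ps$; then $N=0$ for small $r$, and the set is empty. Otherwise its upper box dimension, and hence its Hausdorff dimension, is at most $n-2ps$, and we let $p\uparrow5$.

There remains the case $n=1$, $s\geq\frac12$. As in \cite{PZ}, we add a variable and put $\tilde u(x_1,x_2)=u(x_1)$. Integration in $x_2$ shows that $\|\tilde u\|_{L_s}<\infty$. For $\phi\in C_c^\infty(\Omega\times\R)$, the Fourier transform and the inequality $|\xi|\geq|\xi_1|$ give
\[
\int_\R\fl\phi\,dx_2=(-\partial_{x_1}^2)^s\int_\R\phi\,dx_2,\qquad
Q(\phi,\phi)\geq\int_\R Q\big(\phi(\cdot,x_2),\phi(\cdot,x_2)\big)\,dx_2 .
\]
Hence $\tilde u$ is a stable weak solution in $\Omega\times\R$, with singular set $\Sing\times\R$. Since $2s<2<10s$, this set is empty by the case already proved.
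\end{proof}

\end{document}
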